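# Stable components of Auslander-Reiten quivers of functorially finite resolving subcategories

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a functorially finite, extension-closed subcategory of modules over an Artin algebra is finite if and only if its Auslander-Reiten quiver has finitely many $\tau$-orbits. For the resolving subcategory of a cotilting module, it suffices that each stable component has finitely many orbits. Section 1 reduces the problem to resolving subcategories. Section 2 shows that an infinite right stable component with finitely many orbits has one of two shapes. Sections 3 and 4 show that each shape forces infinitely many further orbits. Section 5 deduces the main result, which strengthens the Dynkin criterion of Krebs.

## Introduction

A category of modules is called *finite* if it has only finitely many indecomposable objects up to isomorphism. It is a classical problem to recognize this property from the shape of the Auslander-Reiten quiver. Riedtmann [R80] showed that the stable components of a representation finite algebra have Dynkin tree type. Krebs [K15, Theorem 4.3.6] turned this into a criterion for the resolving subcategory $\Omega={}^\perp T$ of a generalized cotilting module over an algebraically closed field: $\Omega$ is finite if and only if every left stable component has Dynkin left subgraph type.

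That criterion leaves open whether an infinite $\Omega$ can be assembled from components with finitely many orbits, such as Euclidean, wild or helical ones. Krebs observes in [K15, Section 4.5] that an infinite $\Omega$ with finitely many orbits would refute the second Brauer-Thrall conjecture for subcategories, and he names a candidate from [EMM10].

For the whole module category of an algebra over a perfect field this cannot happen. There, Chang and Tang [CT26] have shown that infinite representation type even forces infinitely many components. Their proof starts from a representation embedding, which is a strong form of the second Brauer-Thrall theorem. To our knowledge, no such theorem is available for subcategories or for general Artin algebras. We prove the following without it.

**Theorem.** *Let $A$ be an Artin algebra and $\chi$ a functorially finite subcategory of $A$-mod that is closed under extensions. The following are equivalent.*

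(a) *$\chi$ is finite.*

(b) *The Auslander-Reiten quiver of $\chi$ has finitely many $\tau$-orbits.*

(c) *$\chi$ has only finitely many indecomposable Ext-projective and Ext-injective modules, and every component of its stable Auslander-Reiten quiver has finitely many $\tau$-orbits.*

The first half of (c) is automatic for ${}^\perp T$. So in Krebs's theorem "Dynkin" can be weakened to "finitely many orbits", only stable components need to be inspected, and the hypothesis on the field can be dropped. The proposed kind of counterexample does not exist. The second Brauer-Thrall conjecture for subcategories itself is obtained only in a special case (Corollary 5.3), and we do not prove that there are infinitely many components.

Throughout, $A$ is an Artin algebra over a commutative artinian ring $k$. We may assume that $k$ is local, with maximal ideal $\mathfrak m$. We write $l(X)$ for the length over $k$ and $D$ for the usual duality. Subcategories are full and closed under isomorphisms, direct sums and summands. For an indecomposable $X$ we put $T_X=\operatorname{End}(X)/\operatorname{rad}\operatorname{End}(X)$. The *endolength* of $X$ is its length $l(X)/l(T_X)$ over $\operatorname{End}(X)$. For standard facts, including the Harada-Sai lemma, see [ARS95].

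## 1 Functorially finite resolving subcategories

This section collects preliminaries, most of them in the spirit of [AR91]. Let $\chi$ be functorially finite and closed under extensions. A module $P$ in $\chi$ is *Ext-projective* if $\operatorname{Ext}^1_A(P,\chi)=0$. *Ext-injective* modules are defined dually.

**Lemma 1.1.** *For every $X$ in $\chi$ there are exact sequences $0\to X'\to P\to X\to0$ and $0\to X\to I\to X''\to0$ in $\chi$ with $P$ Ext-projective and $I$ Ext-injective.*

**Proof:** By covariant finiteness, the functor $\operatorname{Ext}^1_A(X,-)$ on $\chi$ is finitely generated. Let its projective cover be given by $\xi:0\to X'\to P\to X\to0$. Let $g:P'\to P$ be an epimorphism with kernel in $\chi$. The kernel of $P'\to X$ lies in $\chi$, so the corresponding extension is a pushout of $\xi$. This gives a morphism $s:P\to P'$ over $X$. The restriction of $gs$ to $X'$ fixes $\xi$, so it is invertible by minimality. Hence $g$ splits. The second sequence is obtained dually. $\Box$

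**Lemma 1.2.** *If $\chi$ has finitely many indecomposable Ext-projective modules, then it is equivalent, as a $k$-linear exact category, to a functorially finite resolving subcategory over an Artin $k$-algebra.*

**Proof:** Let $P$ be the sum of these modules, $B=\operatorname{End}(P)^{op}$ and $\Psi=\operatorname{Hom}_A(P,-)$. By Lemma 1.1, $\Psi$ is exact and fully faithful on $\chi$ and preserves $\operatorname{Ext}^1$. So $\Psi\chi$ contains $B$ and is closed under extensions, summands and syzygies. Hence it is resolving.

Let $N$ be a finitely generated $B$-module. The functor $\operatorname{Hom}_B(N,\Psi-)=\operatorname{Hom}_A(P\otimes_BN,-)$ is finitely presented on $A$-mod. So is $\operatorname{Hom}_B(\Psi-,N)$, as it is the kernel of a morphism between functors $D\operatorname{Hom}_A(P',-)$ with $P'\in\operatorname{add}P$. Both therefore restrict to finitely generated functors on $\chi$. This means that $N$ has left and right $\Psi\chi$-approximations. $\Box$

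By [AS81, Theorem 2.4], $\chi$ has minimal almost split morphisms and almost split sequences. Its Auslander-Reiten quiver $\Gamma_\chi$ is locally finite, and we write $\tau$ for its translation. Let $E(X)$ be the codomain of the minimal left almost split morphism for $X$.

Powers of the radical are taken in $\chi$. We put $\operatorname{Irr}=\operatorname{rad}/\operatorname{rad}^2$ and $J=\operatorname{rad}^\infty$. The multiplicity of $Y$ in $E(X)$ is $\dim_{T_Y}\operatorname{Irr}(X,Y)$, and dually for right almost split morphisms.

By [J18, Proposition 3.4] and Lemma 1.1, $\tau^{-1}$ is a $k$-linear equivalence from $\chi$ modulo Ext-injectives to $\chi$ modulo Ext-projectives. So for indecomposable $X,Y$ that are not Ext-injective,
$$T_X\cong T_{\tau^{-1}X},\qquad \operatorname{Irr}(X,Y)\cong\operatorname{Irr}(\tau^{-1}X,\tau^{-1}Y).\tag{1}$$

A $\tau$-orbit is *left stable* if it contains no Ext-projective module, *right stable* if it contains no Ext-injective module, and *stable* if both hold. These orbits form the subquivers $\Gamma_l$, $\Gamma_r$ and $\Gamma_s$. Two orbits are *adjacent* if an arrow joins them. A *component* of any of our quivers is a maximal union of its orbits that is connected under adjacency.

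Until the end of Section 4, $\Omega$ is a functorially finite resolving subcategory with finitely many indecomposable Ext-injective modules, and $I$ is their sum. Thus only finitely many orbits are not stable.

**Lemma 1.3.** *There is a module $Q$ such that $\Omega=\{M\mid\operatorname{Ext}^1_A(M,Q)=0\}$.*

**Proof:** Let $Q$ be the sum of the kernels of the minimal right $\Omega$-approximations of the simple modules. Then $\operatorname{Ext}^1_A(\Omega,Q)=0$ by Wakamatsu's lemma. By the horseshoe construction [AR91, Proposition 3.6], every module $M$ is a quotient of a module in $\Omega$, with kernel filtered by summands of $Q$. If $\operatorname{Ext}^1_A(M,Q)=0$, this epimorphism splits. $\Box$

**Lemma 1.4.** *Every orbit is adjacent to only finitely many orbits. A right stable orbit adjacent to a periodic orbit is periodic.*

**Proof:** By (1), a stable orbit adjacent to the orbit of $X$ contains a neighbour of $X$ itself. This proves the first claim. If $\tau^nX\cong X$ and $Y$ is a right stable neighbour of $X$, then all $\tau^{-nj}Y$ with $j\ge0$ are neighbours of $X$. So two of them are isomorphic. $\Box$

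**Lemma 1.5.** *Let $\mathcal S$ be a non-empty set of indecomposable modules in $\Omega$ that is closed under immediate successors.*

(a) *If $X\in\mathcal S$ and $M\in\Omega$ has no summand in $\mathcal S$, then $\operatorname{Hom}(X,M)=J(X,M)$.*

(b) *If $\mathcal S$ contains no Ext-injective module, then its modules have unbounded length.*

**Proof:** Factor repeatedly through left almost split morphisms. For each $n$, every morphism $X\to M$ becomes a sum of morphisms that factor through compositions of $n$ irreducible morphisms within $\mathcal S$. This proves (a). If the lengths are bounded, the Harada-Sai lemma gives $\operatorname{Hom}(X,M)=0$. For $M=I$ this contradicts Lemma 1.1. $\Box$

## 2 Right stable components with finitely many orbits

The dichotomy in this section goes back to Liu [L93] for module categories; see [K15] for subcategories over algebraically closed fields. We prove it directly in the generality we need.

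**Definition 2.1.**

(a) A **directed sequence** of rank $r$ consists of pairwise non-isomorphic, indecomposable, non-projective modules $X_1,X_2,\dots$ in $\Omega$ with almost split sequences
$$\mathcal E_j:\quad 0\to X_j\xrightarrow{u_j}E_j\xrightarrow{v_j}X_{j+r}\to0,\qquad E_j\in\operatorname{add}(X_{j+1}\oplus\dots\oplus X_{j+r-1}).$$
We also require the graph on $\mathbb Z/r$ that joins $i$ and $j$ whenever $X_i$ is a summand of $E_j$ to be connected.

(b) Let $p,q\ge1$ and $h(x,y)=py-qx$. A **cylinder** of type $(p,q)$ consists of indecomposable modules $Y(x,y)$ in $\Omega$, for $(x,y)\in\mathbb Z^2$ with $h(x,y)\ge-q$. Two of them must be isomorphic exactly when their indices are congruent modulo $\mathbb Z(p,q)$. For $h(x,y)\ge0$ there must be an almost split sequence
$$0\to Y(x,y)\to Y(x+1,y)\oplus Y(x,y+1)\to Y(x+1,y+1)\to0.\tag{2}$$

A cylinder contains only finitely many modules of each height $h$, and all but finitely many of its modules lie on oriented cycles. No module of a directed sequence lies on an oriented cycle. A stable tube of rank $p$ is a cylinder of type $(p,p)$.

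**Lemma 2.2.** *For $1\le i\le n$, let $0\to M_{i-1}\to M_i\oplus N_{i-1}\to N_i\to0$ be almost split sequences, with all $M_i,N_i$ indecomposable and $M_i\not\cong N_{i-1}$. Let $\alpha:M_0\to M_n$ be a composition of irreducible morphisms $\alpha_i:M_{i-1}\to M_i$. Then there are irreducible morphisms $\beta_i:M_i\to N_i$ and a composition $\alpha':N_0\to N_n$ of irreducible morphisms $N_{i-1}\to N_i$ such that:*

(a) *The square $\beta_n\alpha=\alpha'\beta_0$ is a pullback and a pushout.*

(b) *If $X\in\Omega$ is indecomposable and not isomorphic to any of $N_1,\dots,N_{n-1}$, then every radical morphism $X\to N_n$ factors through $(\beta_n,\alpha')$.*

*Moreover, $n$ is bounded in terms of the maximal length of the $M_i$ and $N_i$.*

**Proof:** Choose any irreducible $\beta_0$. Given $\beta_{i-1}$, the morphism $(\alpha_i,\beta_{i-1})^T$ is minimal left almost split. Write its cokernel as $(\beta_i,-\alpha_i')$. Pasting these squares gives (a). For (b), factor through $(\beta_n,\alpha_n')$ and use induction together with $\alpha'_n\beta_{n-1}=\beta_n\alpha_n$.

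If $n$ is large compared with the lengths, then $\alpha$ and $\alpha'$ vanish by the Harada-Sai lemma. By (a), $\beta_0$ is then invertible, which is impossible. $\Box$

**Lemma 2.3.**

(a) *In a directed sequence, $l(\tau^{-n}X_j)$ is unbounded in $n$ for every $j$.*

(b) *For a cylinder there is an integer $\delta>0$ with $l(Y(x,y+q))=l(Y(x,y))+\delta$. A cylinder contains only finitely many modules of each length and of each endolength.*

**Proof:** (a) We have $E_{j+r}\cong\tau^{-1}E_j$ by (1), and $l(E_j)=l(X_j)+l(X_{j+r})$. So boundedness on one orbit passes to all orbits of the sequence. This contradicts Lemma 1.5(b).

(b) By (2), the difference $l(Y(x,y+1))-l(Y(x,y))$ does not depend on $x$. Hence it has period $q$ in $y$. Let $\delta$ be its sum over a period. Lengths are positive, so $\delta\ge0$. Lemma 2.2, applied to the columns $x=0$ and $x=1$, excludes $\delta=0$.

Every module of the cylinder occurs in a column $0\le x<p$, so there are finitely many of each length. For an arrow $X\to Y$ at large height, (2) gives $l(T_X)=l(\operatorname{Irr}(X,Y))=l(T_Y)$. So $l(T_X)$ is bounded on the cylinder, which proves the claim on endolength. $\Box$

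**Theorem 2.4.** *Let $\mathcal C$ be an infinite component of $\Gamma_r$ with finitely many orbits. After removing finitely many modules, $\mathcal C$ is a directed sequence or a cylinder. If $\mathcal C$ is a component of $\Gamma_\Omega$ consisting of stable modules, the first alternative holds.*

**Proof:** By Lemma 1.4, no orbit of $\mathcal C$ is periodic. Let $Z_1,\dots,Z_r$ represent the orbits. For large $n$, the module $\tau^{-n}Z_i$ has no projective or Ext-injective neighbour. So by (1) there are multiplicities $d_{ij}^a$, independent of $n$, with
$$E(\tau^{-n}Z_i)\cong\bigoplus_{j,a}(\tau^{-n-a}Z_j)^{d_{ij}^a}\qquad\text{for all large }n.\tag{3}$$
Let $\Delta$ be the connected quiver on $1,\dots,r$ with an arrow $i\to j$ of weight $a$ whenever $d_{ij}^a\neq0$. Each such arrow has an opposite arrow $j\to i$ of weight $1-a$.

*Case 1: every simple oriented cycle in $\Delta$ has positive weight.* Lower all weights by $1/r$. No cycle acquires negative weight, so we can let $-h_j$ be the least new weight of a path ending in $j$. Then
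$$0<a+h_j-h_i<1$$
for every arrow $i\to j$ of weight $a$, where the second inequality comes from the opposite arrow. After a small perturbation, the $h_i$ are distinct modulo $\mathbb Z$. List the modules $\tau^{-n}Z_i$ for which $n+h_i$ exceeds a large constant, in increasing order of $n+h_i$. This is a directed sequence.

*Case 2: there is a simple oriented cycle of length $m\geq1$ and weight $-q\le0$.* Index its arrows periodically as $i_s\to i_{s+1}$ for $s\in\mathbb Z$, with weights $a_s$. Define $w(0)=0$, $w(s+1)=w(s)+a_s$, $p=m+q$ and
$$Y(x,y)=\tau^{-y-w(x-y)}Z_{i_{x-y}}.$$
The number $y+w(x-y)$ differs from $(py-qx)/m$ by a bounded amount. So (3) applies when $py-qx$ is large, and we consider only such indices.

Two of these modules are isomorphic exactly when their indices are congruent modulo $\mathbb Z(p,q)$. Furthermore, $\tau^{-1}Y(x,y)=Y(x+1,y+1)$, and $Y(x+1,y)$ and $Y(x,y+1)$ are non-isomorphic summands of $E(Y(x,y))$. Let $e(x,y)$ be the length of a complement to their sum. Whether $e(x,y)$ vanishes depends only on $x-y$ modulo $m$.

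Put $b(x,y)=l(Y(x,y+1))-l(Y(x,y))$. Then $b(x+1,y)=b(x,y)+e(x,y)$, and therefore
$$b(0,y)=b(p,y+q)=b(0,y+q)+\sum_{x=0}^{p-1}e(x,y+q).$$
If some $e(x,y)$ is non-zero, then $b(0,y+q)<b(0,y)$ for all large $y$, because $p\ge m$. This is absurd for $q=0$, and it leads to negative lengths for $q>0$. Hence the almost split sequences have the form (2). Since $\Delta$ is connected, the cycle meets all its vertices.

If $q=0$, two consecutive rows consist of finitely many modules, contrary to Lemma 2.2. (This is the non-existence of sectional cycles, cf. [BS83].) So $q\ge1$, and after shifting $y$ we have a cylinder.

Under the last hypothesis of the theorem, (3) holds for all $n\in\mathbb Z$. In Case 2, the equation in Lemma 2.3(b) would then hold on all of $\mathbb Z^2$ and give negative lengths. $\Box$

## 3 Cylinders and modules of bounded endolength

We now show that a cylinder forces infinitely many indecomposable modules of bounded endolength in $\Omega$. The passage from tubes to Prüfer and generic modules is known from Krause [Kr98] and Ringel [Ri07]. The link between generic modules and bounded endolength is due to Crawley-Boevey [CB92]. Two points need extra care here. We cannot assume that the irreducible morphisms in a cylinder can be chosen periodically, and the modules we construct must lie in $\Omega$.

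Fix a cylinder. For $y\ge0$ put $Y_y=Y(0,y)$, which we identify with $Y(p,y+q)$.

**Lemma 3.1.** *There is a constant $\kappa$ such that every composition of irreducible morphisms $Y_y\to Y_{y+1}\to\dots\to Y_z$ has a kernel of length at most $\kappa$.*

**Proof:** By Lemma 2.2(a), we can move the composition from column $x$ to column $x+1$ without changing its kernel, as long as $h(x,y)\ge0$. So the kernel embeds into one of the finitely many modules of negative height. $\Box$

**Lemma 3.2.** *For $y\ge0$ there are irreducible morphisms $b_y,c_y:Y_y\to Y_{y+1}$, morphisms $a_y:Y_{y+q}\to Y_y$ and radical morphisms $g_y:Y_y\to Y_0$ with the following properties, where $\iota_y=c_{y-1}\cdots c_0$ and $\iota_0=1$.*

(a) *The square $a_{y+1}b_{y+q}=c_ya_y$ is a pushout.*

(b) $b_y=c_y(1+\iota_yg_y)$.

**Proof:** We use induction and maintain two further conditions. First, $a_y$ is a composition of irreducible morphisms $Y(0,y+q)\to\dots\to Y(p,y+q)$. Second:

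(c) For all $z$, every radical morphism $Y_z\to Y_{y+1}$ factors through $(c_y,a_{y+1})$.

Choose $a_0$ and $b_0,\dots,b_{q-1}$ arbitrarily, of the required form. Suppose that all morphisms up to $a_y$, $b_{y+q-1}$ and $c_{y-1}$ have been chosen.

Lemma 2.2, applied to $a_y$, gives a pushout $ab=ca_y$. Here $b:Y_{y+q}\to Y_{y+q+1}$ and $c:Y_y\to Y_{y+1}$ are irreducible, and $a$ has the form required of $a_{y+1}$. No $Y_z$ occurs in a column $0<x<p$, so $(c,a)$ has property (c).

The space $\operatorname{Irr}(Y_y,Y_{y+1})$ is one-dimensional over $T_{Y_{y+1}}$. After composing $a$ and $c$ with an automorphism of $Y_{y+1}$, we may therefore assume that $b_y-c\in\operatorname{rad}^2$. Write $b_y-c=a\psi+c\varphi$. As $a\psi\in\operatorname{rad}^2$ and $c$ is irreducible, $\varphi$ is radical.

Applying (c) and (a) for the indices $y-1,\dots,0$ gives $\varphi=a_y\psi'+\iota_yg_y$ with $g_y$ radical. We have $ca_y=ab$, and $1+\iota_yg_y$ is invertible. Hence there is $\theta:Y_y\to Y_{y+q+1}$ with
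$$b_y=(c+a\theta)(1+\iota_yg_y).$$
Put $c_y=c+a\theta$, $b_{y+q}=b+\theta a_y$ and $a_{y+1}=a$. The morphisms $c_y$ and $b_{y+q}$ are irreducible because $\theta$ is radical. The new square differs from the old one by an automorphism of $Y_y\oplus Y_{y+q+1}$, so (a) and (c) persist. $\Box$

**Lemma 3.3.** *There are a finitely generated $A\otimes_kk[[t]]$-module $L$ and epimorphisms $Y_{mq}\to L/t^mL$, for $m\ge1$, whose kernels have bounded length.*

**Proof:** Let $B_y=\operatorname{Im}\iota_y$. The automorphism $1+\iota_yg_y$ preserves $B_y$ and induces the identity on $Y_y/B_y$. Hence $b_y$ and $c_y$ both map $B_y$ onto $B_{y+1}$, and they induce the same morphism $Y_y/B_y\to Y_{y+1}/B_{y+1}$.

Let $W$ be the direct limit of this system and $W_y\subseteq W$ the image of $Y_y$. Then $W_0=0$. By Lemma 3.1, the kernel of $Y_y\to W_y$ has length at most $\kappa+l(Y_0)$.

For $z\ge y$, Lemma 3.2(a) shows that $a_z$ induces an isomorphism
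$$\operatorname{Coker}(b_{z+q-1}\cdots b_{y+q})\cong\operatorname{Coker}(c_{z-1}\cdots c_y).$$
Taking $y=0$ shows in particular that $a_z(B_{z+q})\subseteq B_z$. So the $a_z$ define an endomorphism $t$ of $W$, and $t$ induces isomorphisms $W/W_{y+q}\cong W/W_y$. Thus $t$ is surjective and $\operatorname{Ker}t^m=W_{mq}$.

Let $L$ be the inverse limit of the $W_{mq}$ along $t$. Then $L/t^mL\cong W_{mq}$. As $L$ is $t$-adically complete and $L/tL$ has finite length, $L$ is finitely generated over $k[[t]]$. $\Box$

The ring $K=k[[t]][t^{-1}]$ is artinian and local, with maximal ideal $\mathfrak mK$.

**Lemma 3.4.** *Let $G$ be a finitely generated $A\otimes_kK$-module and $\mathcal N$ a finite set of finitely generated right $A$-modules. Then there are a commutative local $k$-algebra $k'$ of finite length over $k$ and a finitely generated $A\otimes_kk'$-module $M$ with*
$$l_{k'}(N\otimes_AM)=l_K(N\otimes_AG)\qquad\text{for all }N\in\mathcal N.$$

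**Proof:** Popescu's theorem [P86] states that a flat homomorphism of noetherian rings with geometrically regular fibres is a filtered colimit of smooth ones. It applies to $k\to K$, because $(k/\mathfrak m)((t))$ is separable over $k/\mathfrak m$. So $K=\varinjlim\Lambda_i$ with $\Lambda_i$ smooth over $k$. For large $i$, the module $G$ is extended from compatible finitely presented $A\otimes_k\Lambda_i$-modules $G_i$.

Say that a module over a flat commutative $k$-algebra $\Lambda$ has *size* $n$ if it has a filtration with $n$ factors isomorphic to $\Lambda/\mathfrak m\Lambda$. Size is preserved by base change to another flat $k$-algebra $\Lambda'$, since
$$\operatorname{Tor}_1^\Lambda(\Lambda/\mathfrak m\Lambda,\Lambda')=\operatorname{Tor}_1^k(k/\mathfrak m,\Lambda')=0.$$
Also $\operatorname{Ext}^1_\Lambda(\Lambda/\mathfrak m\Lambda,-)=\operatorname{Ext}^1_k(k/\mathfrak m,-)$, which commutes with filtered colimits. By induction on $n$, every $K$-module of length $n$ is therefore extended from a module of size $n$ over some $\Lambda_i$.

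Finitely presented modules that become isomorphic over $K$ already do so over some $\Lambda_i$. So we can choose $i$ such that $N\otimes_AG_i$ has size $l_K(N\otimes_AG)$ for all $N\in\mathcal N$.

Localize $\Lambda_i$ at a maximal ideal, and divide by lifts of a regular system of parameters of its reduction modulo $\mathfrak m$. The resulting local ring $k'$ is flat over $k$ by [M86, Corollary to Theorem 22.5]. By the Nullstellensatz, $k'/\mathfrak mk'$ is a finite field extension of $k/\mathfrak m$. So $k'$ has finite length, and size over $k'$ is length. Take $M=G_i\otimes_{\Lambda_i}k'$. $\Box$

**Theorem 3.5.** *If $\Omega$ contains a cylinder, then it contains infinitely many indecomposable modules of endolength at most $\delta$.*

**Proof:** Let $\mathcal M$ be a finite set of indecomposable modules. We find a module as in the statement outside $\mathcal M$.

Put $G=L[t^{-1}]$ and $\rho(X)=l_K(DX\otimes_AG)$ for $X$ in $A$-mod. A finitely generated $k[[t]]$-module $V$ satisfies $l(V/t^mV)=m\,l_K(V[t^{-1}])+O(1)$. Moreover, $DX\otimes_AM\cong D\operatorname{Hom}(M,X)$ for $M$ in $A$-mod. So Lemma 3.3 gives
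$$\rho(X)=\lim_{m\to\infty}\frac1m\,l(\operatorname{Hom}(Y_{mq},X)).\tag{4}$$
In particular $\rho(DA)=\delta$.

Each of the following functions of $M$ is a rational linear combination of functions $l(\operatorname{Hom}(M,X))$.

- The length of $\operatorname{Ext}^1_A(M,Q)$, with $Q$ as in Lemma 1.3. This follows from an injective envelope of $Q$.
- The multiplicity of a given $Z\in\mathcal M$ as a summand of $M$. This follows from the minimal right almost split morphism for $Z$ in $A$-mod.

These functions vanish on $Y_{mq}$ for large $m$. By (4), the same combinations of the numbers $\rho(X)$ vanish.

Apply Lemma 3.4 to $A$ and the duals of the finitely many modules $X$ involved. Length over $k'$ is proportional to length over $k$, so all the functions above vanish on the resulting module $M$. Thus $M$ lies in $\Omega$, has no summand in $\mathcal M$, and satisfies $l_{k'}(M)=\delta>0$.

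As $k'$ acts by $A$-endomorphisms, $M$ has length at most $\delta$ over $\operatorname{End}_A(M)$. For a primitive idempotent $e$, the summand $eM$ then has length at most $\delta$ over $e\operatorname{End}_A(M)e$. This is the required module. $\Box$

## 4 Directed sequences and hereditary algebras

Fix a directed sequence and put $\mathcal D=\operatorname{add}\{X_j\mid j\ge1\}$. Modulo $J$, this category is the preprojective component of a hereditary algebra. We lift presentations of regular modules to $\mathcal D$ and show that their cokernels lead to a component with infinitely many orbits. For the standard theory of hereditary Artin algebras we refer to [ARS95, Chapter VIII], [DR76] and [DR78].

Write $[X,Y]=\operatorname{Hom}(X,Y)/J(X,Y)$, and put
$$\Sigma=X_1\oplus\dots\oplus X_r,\qquad H=[\Sigma,\Sigma],\qquad\Phi=[\Sigma,-].$$
The functor $\Phi$ takes values in right $H$-modules.

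**Lemma 4.1.** *The algebra $H$ is connected, hereditary and representation infinite. The functor $\Phi$ induces an equivalence from $\mathcal D/J$ to the category $\mathcal P$ of preprojective $H$-modules, and each $\Phi\mathcal E_j$ is almost split.*

**Proof:** By Lemma 1.5, $\operatorname{rad}(X_j,M)=J(X_j,M)$ for every indecomposable $M$ in $\Omega$ other than $X_{j+1},X_{j+2},\dots$. The radical filtration of each Hom-module becomes stationary, so
$$J(X_j,M)=J(E_j,M)u_j,\qquad J(M,X_{j+r})=v_jJ(M,E_j).\tag{5}$$
Consequently, these sequences are exact:
$$[X_{j+r},M]\to[E_j,M]\to\operatorname{rad}(X_j,M)/J\to0,$$
$$[M,X_j]\to[M,E_j]\to\operatorname{rad}(M,X_{j+r})/J\to0.\tag{6}$$
For $j\le r$, the first one identifies the radical of the projective left module $[X_j,\Sigma]$ with the projective module $[E_j,\Sigma]$. So $H$ is hereditary.

An endomorphism of $\Sigma$ that factors through an indecomposable module of $\Omega$ outside $\operatorname{add}\Sigma$ lies in $J$. Hence $\operatorname{rad}H/\operatorname{rad}^2H=\operatorname{Irr}(\Sigma,\Sigma)$. For $j\le r$ write
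$$E_j\cong\bigoplus_{j<i\le r}X_i^{d_{ji}}\oplus\bigoplus_{i<j}X_{i+r}^{d_{ji}}.$$
For $i<j$, both $\operatorname{Irr}(X_i,X_j)$ and $\operatorname{Irr}(X_j,X_{i+r})$ have length $d_{ij}l(T_{X_j})=d_{ji}l(T_{X_i})$. So the $d_{ij}$ form the valued graph of $H$, which is therefore connected.

The equation $l(X_{j+r})=l(E_j)-l(X_j)$ says that passing from the lengths of $r$ consecutive modules to the next $r$ is a simple reflection for this graph. For a Dynkin graph these reflections generate a finite group, which contradicts Lemma 2.3(a). So $H$ is representation infinite, and no indecomposable preprojective module is injective.

We show by induction on $m\ge r$ that $\Phi$ is fully faithful modulo $J$ on $X_1,\dots,X_m$, and that $\Phi\mathcal E_j$ is almost split for $j+r\le m$. The case $m=r$ is clear.

Assume the claim for $m$. For $i\le m$, the immediate predecessors of $\Phi X_i$ are among $\Phi X_1,\dots,\Phi X_{i-1}$. Put $j=m+1-r$. An immediate successor of $\Phi X_j$ is projective or of the form $\tau_H^{-1}\Phi X_i=\Phi X_{i+r}$ with $i<j$. So it is among $\Phi X_1,\dots,\Phi X_m$. By (5) and the induction hypothesis, $\Phi u_j$ is therefore minimal left almost split. By (6), $\Phi\mathcal E_j$ is almost split.

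Let $i\le m$. Comparing (6) with $\Phi\mathcal E_j$ gives $[X_i,X_{m+1}]\cong\operatorname{Hom}_H(\Phi X_i,\Phi X_{m+1})$. In the opposite direction both sides vanish. Finally, an endomorphism of $\Phi X_{m+1}$ lifts to $\Phi\mathcal E_j$, and then by (5) to $\mathcal E_j$. So the division ring $[X_{m+1},X_{m+1}]$ maps onto $\operatorname{End}_H(\Phi X_{m+1})$, and this map is bijective. $\Box$

The next lemma controls the morphisms that $\Phi$ forgets.

**Lemma 4.2.** *For every $M$ in $\Omega$ there is a finitely generated $H$-module $N_M$ without preprojective summands and with the following property. Let $f:U\to V$ be a morphism in $\mathcal D$ such that $\Phi f$ is injective and $\operatorname{Ext}^1_H(\operatorname{Coker}\Phi f,N_M)=0$. Then every morphism in $J(U,M)$ factors through $f$.*

**Proof:** We call $\operatorname{Hom}(\Sigma,-)$, $\Phi$ and all $J(-,M)$ with $M\in\Omega$ the *test functors*. They are exact on each $\mathcal E_j$. For the first two this is clear. For $J(-,M)$, in view of (5), we only need that $gv_j\in J$ implies $g\in J$. We may take $M$ indecomposable. The implication follows from Lemma 1.5 if $M\notin\mathcal D$, and from Lemma 4.1 otherwise.

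A *resolution* of $X\in\mathcal D$ is a complex $0\to S^1_X\to S^0_X\to X\to0$, with $S^i_X\in\operatorname{add}\Sigma$, on which all test functors are exact. Suppose that $U$ and $V$ have resolutions and that $\Phi f$ is injective. Lift $f$ to the resolutions. The mapping cone
$$S^1_U\to S^0_U\oplus S^1_V\to S^0_V$$
maps to the complex $U\to V$, and every test functor turns this map into a quasi-isomorphism.

In particular, $\Phi$ turns the cone into a projective resolution of $\operatorname{Coker}\Phi f$. As $H$ is hereditary, the first differential of the cone is a split monomorphism modulo $J$, and hence a split monomorphism. Cancelling it leaves a morphism $f'$ in $\operatorname{add}\Sigma$ that is quasi-isomorphic to $f$ under all test functors. For $f=u_j$ this gives a resolution of $X_{j+r}$. By induction, every object of $\mathcal D$ has a resolution.

Let $B=\operatorname{End}(\Sigma)$, and consider its nilpotent ideal $\mathfrak j=J(\Sigma,\Sigma)$. Put
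$$G=J(\Sigma,M),\qquad N_M=\bigoplus_{i\ge0}G\mathfrak j^i/G\mathfrak j^{i+1}.$$
For a morphism $s$ in $\operatorname{add}\Sigma$ with $\Phi s$ injective, let $\mathcal T_s$ be the class of right $B$-modules $N$ for which $\operatorname{Hom}_B(\operatorname{Hom}(\Sigma,s),N)$ is surjective. This class is closed under quotients and extensions. It contains $J(\Sigma,M')$ exactly when $J(s,M')$ is surjective. It contains an $H$-module $N$ exactly when $\operatorname{Ext}^1_H(\operatorname{Coker}\Phi s,N)=0$.

If $s$ comes from a resolution of $X$, then $\mathcal T_s$ contains $G$ and $\mathfrak j$. For $i\geq1$, the module $G\mathfrak j^i$ is a quotient of a sum of copies of $\mathfrak j$. So $N_M\in\mathcal T_s$, that is, $\operatorname{Ext}^1_H(\Phi X,N_M)=0$. As this holds for all $X\in\mathcal D$, the module $N_M$ has no preprojective summand.

For $f$ as in the statement we have $N_M\in\mathcal T_{f'}$. Hence $G\in\mathcal T_{f'}$, so $J(f',M)$ and $J(f,M)$ are surjective. $\Box$

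**Lemma 4.3.** *There are morphisms $f_n:U_n\to V_n$ in $\mathcal D$, for $n\ge0$, such that $f_{n+1}$ represents $\tau^{-1}f_n$ and the functors $F_n=\operatorname{Coker}\operatorname{Hom}(f_n,-)$ on $\Omega$ satisfy:*

(a) *$F_n(A\oplus I)=0$ for all $n$.*

(b) *$F_0$ is non-zero on infinitely many indecomposable modules.*

(c) *If $H$ is tame, then $l(V_n)-l(U_n)$ is bounded. If $H$ is wild, then for each $M$ we have $F_n(M)=0$ for all large $n$.*

**Proof:** Morphisms in $\mathcal D$ that factor through projective or Ext-injective modules lie in $J$, and equivalences preserve powers of the radical. So $\tau^{-1}$ induces a fully faithful endofunctor $\Theta$ of $\mathcal D/J\simeq\mathcal P$, which agrees with $\tau_H^{-1}$ on objects.

Then $\tau_H\Theta$ is an autoequivalence of $\mathcal P$ fixing all isomorphism classes. Its restriction to the projective modules extends to an autoequivalence $\sigma$ of the module category, and $\sigma$ preserves dimension vectors. A module is determined functorially by the morphisms from projective modules to it, so $\sigma\cong\tau_H\Theta$ on $\mathcal P$. Thus $\Theta\cong\tau_H^{-1}\sigma$.

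Let $R$ be an indecomposable regular $H$-module, and lift its minimal projective presentation to a morphism $f_0$ in $\operatorname{add}\Sigma$. Choose $f_{n+1}:\tau^{-1}U_n\to\tau^{-1}V_n$ representing $\tau^{-1}f_n$. Then $\Phi f_n$ is injective with cokernel $R_n=(\tau_H^{-1}\sigma)^nR$. If $C$ is the Coxeter transformation, then $\underline{\dim}\,R_n=C^{-n}\underline{\dim}\,R$.

For all $m\ge0$, the module $F_n(\tau^{-n-m}\Sigma)$ maps onto
$$\operatorname{Ext}^1_H(R,\tau_H^{-m}H)\cong D(\tau_H^{m+1}R)\ne0.$$
So every $F_n$ has the property in (b).

For fixed $M$ and large $n$, Lemma 1.5 gives $\operatorname{Hom}(U_n,M)=J(U_n,M)$. By Lemma 4.2 and the Auslander-Reiten formula, for such $n$,
$$\operatorname{Hom}_H(N_M,\tau_HR_n)=0\quad\Longrightarrow\quad F_n(M)=0.\tag{7}$$

*Let $H$ be tame.* It has infinitely many tubes. Otherwise it would have only finitely many indecomposable modules of each endolength, contrary to Theorem 3.5 for its module category. The functor $\tau_H^{-1}\sigma$ permutes the tubes. For a permutation of an infinite set, some forward orbit avoids any given finite subset. So we can choose $R$ such that no $R_n$ lies in a tube containing a summand of $N_{A\oplus I}$. Then (7) gives (a) for large $n$.

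Length is additive on the $\mathcal E_j$, so $l(X)$ is a linear function of $\underline{\dim}\,\Phi X$ for $X\in\mathcal D$. The vectors $\underline{\dim}\,R_n$ are periodic in $n$, and hence so is $l(V_n)-l(U_n)$.

*Let $H$ be wild.* We use a version of an argument of Kerner [Ke89]. The image $R'$ of a non-zero morphism $N_M\to\tau_HR_n$ is regular. As $\tau_H$ is left exact, $z=\underline{\dim}\,\tau_H^nR'$ satisfies
$$z\le\underline{\dim}\,\tau_HR,\qquad C^{-n}z\le\underline{\dim}\,N_M.$$
If such morphisms exist for infinitely many $n$, then one of the finitely many possible vectors $z$ is $C$-periodic. Its sum over a period is a positive $C$-invariant vector, hence a positive radical vector of the quadratic form. For a connected graph, such a vector exists only in the Euclidean case. So (7) gives (c), and also (a) for large $n$.

In both cases we finish by discarding finitely many $f_n$ and renumbering. $\Box$

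**Theorem 4.4.** *If $\Omega$ contains a directed sequence, then some component of $\Gamma_r$ has infinitely many orbits.*

**Proof:** Take $f_n$ and $F_n$ as in Lemma 4.3, and let $\mathcal S_n$ be the set of indecomposable modules on which $F_n$ is non-zero. By (a), $F_n$ can be computed modulo projectives or modulo Ext-injectives. Hence
$$F_{n+1}\circ\tau^{-1}\cong F_n.\tag{8}$$
So all modules in $\mathcal S_0$ are right stable, and $\mathcal S_n=\tau^{-n}\mathcal S_0$.

By (a), the embedding $U_n\to I'$ of Lemma 1.1 factors through $f_n$. So $f_n$ is injective; let $Z_n$ be its cokernel. The pushout of these two morphisms is $I'\oplus Z_n$. It is also an extension of $I'/U_n$ by $V_n$, so $Z_n\in\Omega$. The functor $F_n$ embeds into $\operatorname{Ext}^1_A(Z_n,-)$.

By the Auslander-Reiten formula in $A$-mod and contravariant finiteness, $DF_0$ is therefore finitely generated. Choose a minimal finite family of generators $\eta\in DF_0(W)$, with each $W$ indecomposable.

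Fix $m$. As $\mathcal S_0$ is infinite, it contains a module with no path of length less than $m$ to any of these $W$. Factoring morphisms from it through right almost split morphisms, we find a composition of $m$ irreducible morphisms between indecomposable modules that ends in some $W$ and does not annihilate $\eta$. All its modules lie in $\mathcal S_0$. By the Harada-Sai lemma we can therefore fix one generator module $W$ such that

$(*)$ infinitely many modules admit a path to $W$ inside $\mathcal S_0$.

So the component $\mathcal C$ of $W$ in $\Gamma_r$ is infinite. Suppose that it has finitely many orbits, so that Theorem 2.4 applies to it.

*Let $H$ be tame.* By minimality of the generators, $F_0(W)$ has a non-zero element that is annihilated by all radical morphisms starting in $W$. By (8) there is such an element
$$\xi\in F_n(\tau^{-n}W)\subseteq\operatorname{Ext}^1_A(Z_n,\tau^{-n}W).$$
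The left almost split morphism annihilates $\xi$. So $\xi$ is a pullback of the almost split sequence along a morphism $Z_n\to\tau^{-n-1}W$. As $\xi\ne0$, this morphism is a split epimorphism. Hence $l(\tau^{-n-1}W)\le l(V_n)-l(U_n)$ is bounded, contrary to Lemma 2.3.

*Let $H$ be wild.* For large $n$, the set $\mathcal S_n$ avoids any prescribed finite subset of $\mathcal C$. If the first alternative of Theorem 2.4 holds, then $\mathcal S_n\cap\mathcal C$ lies in a directed sequence. There $\tau^{-n}W$ has only finitely many predecessors, which contradicts $(*)$ translated by $\tau^{-n}$.

Otherwise, for large $n$, the non-empty set $\mathcal S_n\cap\mathcal C$ lies in a cylinder, at height at least $p$. Choose $Y(x,y+1)$ in it of least height. The other three modules in (2) have smaller height, so $F_n$ vanishes on them.

The component $\mathcal C$ contains no $X_j$, since almost all of its modules lie on oriented cycles. So $\operatorname{Hom}(U_n,-)$ and $\operatorname{Hom}(V_n,-)$ are exact on (2). By the snake lemma, applying $F_n$ to (2) gives a sequence that is exact in the middle. Thus $F_n(Y(x,y+1))=0$, a contradiction. $\Box$

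## 5 The main result

We now combine the two constructions.

**Theorem 5.1.** *Let $A$ be an Artin algebra and $\chi$ a functorially finite subcategory of $A$-mod that is closed under extensions. The following are equivalent.*

(a) *$\chi$ is finite.*

(b) *$\Gamma_\chi$ has finitely many $\tau$-orbits.*

(c) *$\chi$ has only finitely many indecomposable Ext-projective and Ext-injective modules, and every component of $\Gamma_s$ has finitely many $\tau$-orbits.*

**Proof:** Clearly (a) implies (b). An orbit contains at most one Ext-projective and one Ext-injective module, so (b) implies (c).

Assume (c). By Lemma 1.2 we may suppose that $\chi=\Omega$ is resolving. Removing the finitely many non-stable orbits from a component of $\Gamma_\Omega$ leaves finitely many components of $\Gamma_s$, by Lemma 1.4. So every component of $\Gamma_\Omega$ has finitely many orbits. By Theorem 4.4, $\Omega$ contains no directed sequence.

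A component of $\Gamma_\Omega$ consisting of stable modules would be infinite by Lemma 1.5(b). It would then contain a directed sequence by Theorem 2.4. So every component contains a non-stable orbit. It follows that $\Gamma_\Omega$ has finitely many components, and hence finitely many orbits.

By Theorem 2.4, each infinite component of $\Gamma_r$ is a cylinder up to finitely many modules. Condition (c) is self-dual, so the same holds in $D\Omega$, again using Lemma 1.2. The dual of a cylinder of type $(p,q)$ gives a cylinder of type $(q,p)$, up to finitely many modules: reindex by $(x,y)\mapsto(-y,-x)$ and shift. So each infinite component of $\Gamma_l$ is also a cylinder up to finitely many modules.

Every infinite orbit is left or right stable. Hence all but finitely many indecomposable modules of $\Omega$ lie in finitely many cylinders. By Lemma 2.3(b), $\Omega$ has only finitely many indecomposable modules of each endolength. By Theorem 3.5, it then contains no cylinder. So $\Omega$ is finite. $\Box$

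For a generalized cotilting module $T$, the category ${}^\perp T$ is functorially finite and resolving, and its Ext-injective modules form $\operatorname{add}T$ [AR91]. Examples are $A$-mod, the standard-filtered modules over a quasi-hereditary algebra, and the Gorenstein projective modules over a Gorenstein algebra.

**Corollary 5.2.** *Let $\Omega={}^\perp T$ for a generalized cotilting module $T$ over an Artin algebra, and let $\Gamma$ be any one of $\Gamma_s$, $\Gamma_l$, $\Gamma_r$ and $\Gamma_\Omega$. Then $\Omega$ is finite if and only if every component of $\Gamma$ has finitely many orbits.*

**Proof:** Every component of $\Gamma_s$ is contained in a component of $\Gamma$, so Theorem 5.1 applies. $\Box$

This contains the sufficiency of the Dynkin condition in [K15, Theorem 4.3.6]. It also shows that the hypothesis in [K15, Theorem 4.3.7] that all projective modules lie in finite orbits can be dropped. In the example from [EMM10] discussed in [K15, Section 4.5], the known component with finitely many orbits cannot contain all indecomposable modules.

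**Corollary 5.3.** *Let $k$ be an algebraically closed field and $\Omega={}^\perp T$. Suppose that $\Omega$ contains a cylinder, for instance a stable tube, a ray tube or a coray tube. Then for infinitely many $d$ there are infinitely many indecomposable modules of Jordan-Hölder length $d$ in $\Omega$.*

**Proof:** Here endolength equals dimension, so Theorem 3.5 gives one such $d$. The Brauer-Thrall $1\frac12$ theorem of [K15, Section 2.2] states that one such $d$ yields infinitely many. $\Box$

The following example shows the limits of the main result.

**Example 5.4.** Let $A=k[x,y]/(x^2,y^2)$ with $k$ an algebraically closed field. The stable component of the simple module is infinite and has two orbits. So, unlike a component of Dynkin type, a component with finitely many orbits need not be finite. The hypothesis of Corollary 5.2 has to be imposed on all components at once.

All other stable components of $A$ are tubes, which have type $A_\infty$. So the corollary fails if components of type $A_\infty$ are admitted as well.
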